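# Long time existence for Boussinesq bores by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Burtea's theorem that BBM-type Boussinesq systems with bore-type data have solutions for times of order $1/\varepsilon$. One argument covers dimensions one and two, all $b,d\ge0$, and the critical Besov regularity. It uses one $L^2$ energy inequality and the binomial formula for finite differences of a product. In dimension two it also needs less regularity of the bore.

## 1. The theorem

For $n\in\{1,2\}$ and $b,d\ge0$, consider on $\mathbb R^n$ the system

$$
\begin{aligned}
(1-\varepsilon b\Delta)\partial_t\eta+\operatorname{div}V+\varepsilon\operatorname{div}(\eta V)&=0,\\
(1-\varepsilon d\Delta)\partial_tV+\nabla\eta+\varepsilon V\cdot\nabla V&=0.
\end{aligned}\tag{1}
$$

Fix $1\le r<\infty$ and write $B^a=B^a_{2,r}$, with norm $\|(2^{ja}\|\Delta_jf\|_2)_{j\ge-1}\|_{\ell^r}$. The $\Delta_j$ are the usual dyadic blocks [1]. Put $\mu=\varepsilon b$ and $\nu=\varepsilon d$. For a scalar $p$ and a vector field $q$, let

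$$\Lambda(p,q)=\big((1-\mu\Delta)^{1/2}p,\ (1-\nu\Delta)^{1/2}q\big).$$

We work in the following Banach space $Y$.

**Dimension one.** Let $\sigma>3/2$, or $\sigma=3/2$ and $r=1$. Then $Y$ consists of the functions $W:\mathbb R\to\mathbb R^2$ with finite norm

$$\|W\|_Y=\|W\|_\infty+\|\Lambda\partial_xW\|_{B^{\sigma-1}(\mathbb R)}.$$

This allows bores such as $(\tanh x,0)$.

**Dimension two.** Let $s>2$, or $s=2$ and $r=1$, and let $\sigma\ge s+1$. Then $Y$ consists of the sums $W(x)+w(x,y)$, where $W$ is as above and is given zero transverse velocity, with finite norm

$$\|W+w\|_Y=\|W\|_\infty+\|\Lambda\partial_xW\|_{B^{\sigma-1}(\mathbb R)}+\|\Lambda w\|_{B^s(\mathbb R^2)}.$$

The decomposition is unique.

We write $Y_1$ for the norm with $\varepsilon=1$. It dominates the norm of $Y$ when $\varepsilon\le1$.

**Theorem.** *There are constants $c,C>0$, depending only on the indices $\sigma,s,r$, with the following property. Let $(\eta_0,V_0)\in Y$, let $R=1+b+d+\|(\eta_0,V_0)\|_{Y_1}$, and let $0<\varepsilon\le c/R$. Put $T=c/(\varepsilon R)$. Then (1) has a unique solution $(\eta,V)\in C([0,T];Y)$ with these data, and*

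$$\sup_{[0,T]}\|(\eta,V)\|_Y+\sup_{[0,T]}\|\partial_t(\eta,V)\|_\infty\le C\|(\eta_0,V_0)\|_Y.$$

### Previous results

System (1) belongs to the family introduced by Bona, Chen and Saut [3]. For decaying data, existence up to times of order $1/\varepsilon$ is due to Ming, Saut and Zhang [8], Saut and Xu [11], Saut, Wang and Xu [10], and Burtea [5]. Bona, Colin and Guillopé [4] studied bore-type data in the BBM–BBM case.

The long time result for bores is Burtea's [6, Theorems 1.1 and 1.2], and I know of no other proof. Our $Y$ is his $E^\sigma_{b,d,r}$ for $n=1$ and his $M^{\sigma,s}_{b,d,r}$ for $n=2$, with the same norms.

His proof introduces an auxiliary system with six prescribed coefficients and source terms. It proves a commutator estimate by Bony's decomposition, derives two families of dyadic energy estimates, and builds a local theory with a continuation criterion by Friedrichs' method. Two separate reductions to the auxiliary system then give the two theorems.

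### What is new

We apply the energy inequality to finite differences of the solution itself. This simplifies the proof in three ways.

* Differences of a bore are square integrable. So we need neither a frequency splitting of the data nor a Cauchy theory for an auxiliary system.
* All the product and commutator estimates follow from one binomial formula. No paraproducts, and no estimates derived from them, are used.
* One a priori estimate, uniform in $\mu$ and $\nu$, gives the lifespan, the continuity in time, and the passage to the cases $b=0$ or $d=0$.

The result is also stronger. For $n=2$, the condition $\sigma\ge s+1$ replaces the conditions $\sigma>s+3/2$ and $\sigma-1/2\notin\mathbb N$ of [6]. The proof includes $b=d=0$, which [6, Theorem 2.1] excludes.

Several ingredients are known. The energy functional and the use of the wave equation at low frequencies come from [6]. Doubling the order of a difference is a standard way to prove Besov product estimates; see for example [9]. Regularization by $-\kappa\Delta\partial_t$ appears in [10]. Taking the supremum in time before summing over scales is the device of Chemin and Lerner [7].

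### Two points of reading

In [6] the constant in the estimate is called numerical. It is independent of $\varepsilon,b,d$ and the data, but it must depend on the indices, since at $t=0$ the estimate contains a Sobolev embedding.

In [6, Theorem 1.2], the lifespan is printed as depending on the $E^s$ norm of the bore. I read this as $E^\sigma$, as in that theorem's hypothesis and final estimate. Indeed, its proof uses $\|\partial_xW\|_{B^s_{\infty,r}}$, which the $E^s$ norm does not control. The closing remark below shows that the $E^3$ norm with $r=1$ always suffices.

## 2. Notation and standard facts

Constants in $\lesssim$ and $\simeq$ depend only on the indices. We treat both dimensions together: **for $n=1$, omit every term and equation involving $w$.** Norms of $W$ are always taken on $\mathbb R$.

Set $U=(\zeta,v)=\varepsilon(\eta,V)$. For $z=(p,q)$ define

$$Pz=(\operatorname{div}q,\nabla p),\qquad Q(U,z)=(v\cdot\nabla p+\zeta\operatorname{div}q,\ v\cdot\nabla q),$$

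$$L_Uz=\Lambda^2\partial_tz+Pz+Q(U,z).$$

Then (1) reads $L_UU=0$. Note that $Q(U,z)$ is a sum of products of a component of $U$ and a component of $\nabla z$.

We use three standard facts.

**(a)** For $\kappa\ge0$, the operator $(1-\kappa\Delta)^{-1}$ is convolution with a probability measure. Hence it is a contraction on $L^\infty$.

**(b)** We have $B^a(\mathbb R^n)\subset L^\infty\cap H^{n/2}$ if $a>n/2$, or if $a=n/2$ and $r=1$ [1, Chapter 2]. Hence

$$\|W\|_{W^{1,\infty}}+\|w\|_{W^{1,\infty}}+\|\Lambda\partial_xW\|_{H^{1/2}}+\|\Lambda w\|_{H^2}\lesssim\|W+w\|_Y.\tag{2}$$

**(c)** Besov norms can be computed by differences [2, §6.2]. Put

$$\delta_hf=f(\cdot+h)-f,\qquad \omega_j^m(f)=\sup_{|h|\le2^{-j}}\|\delta_h^mf\|_2,\qquad [c_j]_a=\|(2^{ja}c_j)_{j\ge0}\|_{\ell^r}.$$

For any integer $m>a>0$,

$$\|f\|_{B^a}\simeq\|f\|_2+[\omega_j^m(f)]_a,\qquad \|f'\|_{B^{a-1}}\simeq\|f'\|_2+[\omega^m_j(f)]_a.\tag{3}$$

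The second formula is for $a>1$ and functions on $\mathbb R$ with $f'\in L^2$. It requires no decay of $f$. Indeed, in both cases Plancherel's theorem gives, for $j\ge0$,

$$\|\Delta_jf\|_2\lesssim\omega_j^m(f)\lesssim2^{-jm}\|\nabla\Delta_{-1}f\|_2+\sum_{l\ge0}\min(1,2^{(l-j)m})\|\Delta_lf\|_2,$$

and (3) follows from Young's inequality for sequences.

Fix an integer $k>\sigma$, and write $\omega_j=\omega_j^k$ and $\Omega_j(z)=\omega_j^{2k}(\Lambda z)$. By (3),

$$\|W+w\|_Y\simeq\|W\|_\infty+\|\Lambda\partial_xW\|_2+\|\Lambda w\|_2+[\Omega_j(W)]_\sigma+[\Omega_j(w)]_s.\tag{4}$$

## 3. Two lemmas

**Lemma 1 (energy).** *Let $\mu\ge0$ and $0\le\nu\le1$. Let $U$ be Lipschitz on $[0,T]\times\mathbb R^n$, with $|U|\le1/2$ and $|\nabla_{t,x}U|\le1/(1+T)$. If $z\in L^\infty(0,T;H^1)$ and $F=L_Uz\in L^\infty(0,T;L^2)$, then*

$$\|\Lambda z(t)\|_2\lesssim\|\Lambda z(0)\|_2+\int_0^t\|F\|_2\,dt'\qquad(0\le t\le T).$$

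*Proof.* The equation gives $\Lambda^2z_t\in L^\infty L^2$. Thus $\Lambda z$ is Lipschitz in time with values in $L^2$, and the computation below is justified. Put $\gamma=1+\zeta\in[\frac12,\frac32]$ and

$$\mathcal E=\int p^2+\mu|\nabla p|^2+\gamma\big(|q|^2+\nu|\nabla q|^2\big)\simeq\|\Lambda z\|_2^2.$$

Multiply $L_Uz=F$ by $(p,\gamma q)$. The two terms coupling $p$ and $q$ add up to $\gamma\operatorname{div}(pq)$. Integration by parts gives

$$
\begin{aligned}
\tfrac12\mathcal E'={}&\int\Big(p\,q\cdot\nabla\zeta+\tfrac12p^2\operatorname{div}v+\tfrac12|q|^2\operatorname{div}(\gamma v)+\tfrac12\zeta_t\big(|q|^2+\nu|\nabla q|^2\big)\Big)\\
&-\nu\int q\cdot(\nabla\zeta\cdot\nabla)q_t+\int F\cdot(p,\gamma q).
\end{aligned}
$$

The first integral is $O(\mathcal E/(1+T))$. For the second, write $F=(F_1,F_2)$ and use

$$q_t=(1-\nu\Delta)^{-1}(F_2-\nabla p-v\cdot\nabla q).$$

Since $\nu|\xi|^2$ and $\sqrt\nu|\xi|$ are both at most $1+\nu|\xi|^2$,

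$$\nu\|\nabla q_t\|_2\le\|p\|_2+\sqrt\nu\,\|F_2-v\cdot\nabla q\|_2\lesssim\mathcal E^{1/2}+\|F\|_2.$$

Therefore $\mathcal E'\lesssim\mathcal E/(1+T)+\mathcal E^{1/2}\|F\|_2$, and Gronwall's lemma concludes the proof. ∎

Lemma 1 gives a stability estimate. Suppose $L_UU=L_{\tilde U}\tilde U=0$, where $U$ is as in the lemma, $\nabla\tilde U$ is bounded, and $z=U-\tilde U\in L^\infty H^1$. Then $L_Uz=-Q(z,\tilde U)$, so Gronwall's lemma yields

$$\|\Lambda z(t)\|_2\le C\exp\big(CT\|\nabla\tilde U\|_{L^\infty_{t,x}}\big)\,\|\Lambda z(0)\|_2.\tag{5}$$

For the next lemma, put $\|g\|_*=\|g\|_\infty$ on $\mathbb R$, and $\|g\|_*=\|g\|_\infty+\|g\|_{H^1}$ on $\mathbb R^2$.

**Lemma 2 (differences of a product).** *Let $f,g$ be functions on $\mathbb R^n$, and let $|h|\le2^{-j}$. Then*

$$\|\delta_h^{2k}(fg)\|_2\lesssim\|f\|_\infty\,\omega_j(g)+\omega_j(f)\|g\|_*,\tag{6}$$

$$\|\delta_h^{2k}(fg)-f\delta_h^{2k}g\|_2\lesssim2^{-j}\|\nabla f\|_\infty\,\omega_j(g)+\omega_j(f)\|g\|_*.\tag{7}$$

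*If $n=2$ and $f$ depends only on $x$, both bounds hold with $\omega_j(f)$ computed on $\mathbb R$.*

*Proof.* Iterating $\delta_h(fg)=f\,\delta_hg+(\delta_hf)\,g(\cdot+h)$ gives

$$\delta_h^{2k}(fg)=\sum_{i=0}^{2k}\binom{2k}{i}(\delta_h^if)\,(\delta_h^{2k-i}g)(\cdot+ih).$$

In each term, one factor carries at least $k$ differences. Any surplus difference costs at most a factor $2$ in a translation invariant norm.

So a term with $i>k$ has $L^2$ norm $\lesssim\omega_j(f)\|g\|_*$. When $n=2$ and $f=f(x)$, this uses

$$\sup_x\int|g(x,y)|^2\,dy\le2\|g\|_2\|\partial_xg\|_2\le\|g\|_{H^1}^2.$$

A term with $i\le k$ has $L^2$ norm $\lesssim\|\delta_h^if\|_\infty\,\omega_j(g)$. This proves (6). In (7) the term $i=0$ is absent, and $\|\delta_h^if\|_\infty\lesssim|h|\,\|\nabla f\|_\infty$ for $i\ge1$. ∎

## 4. The a priori estimate

Call $U=W+w$ a *bounded solution* on $[0,T]$ if $W$ and $w$ are continuous functions of time and space, $L_UU=0$ in distributions, and

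$$N:=\sup_{[0,T]}\|U\|_Y<\infty.$$

Every solution in $C([0,T];Y)$ is of this kind. Put $N_0=\|U(0)\|_Y$ and

$$K=\sup_{[0,T]}\big(\|W\|_{W^{1,\infty}}+\|w\|_{W^{1,\infty}}+\|w\|_{H^2}\big).$$

By (2), $K\lesssim N$.

The translates $w(t,x,y+l)$ tend to zero in $L^2(0,T;H^1_{\rm loc})$ as $l\to\infty$. Passing to the limit in the translated equation shows that $W$ is itself a solution. Thus

$$L_WW=0\ \text{ on }\mathbb R,\qquad L_Uw=-Q(w,W)\ \text{ on }\mathbb R^2.\tag{8}$$

The equations and fact (a) give

$$|\partial_tW|+|\partial_tU|\lesssim(1+K)K,\qquad \Lambda^2\partial_tW,\ \Lambda^2\partial_tw\in L^\infty(0,T;L^2).\tag{9}$$

Consequently $\Lambda(W(t)-W(t'))$ and $\Lambda(w(t)-w(t'))$ tend to zero in $L^2$ as $t'\to t$. They are bounded in $H^{3/2}$ by (2), so interpolation gives

$$\|\Lambda(W(t)-W(t'))\|_{H^1}+\|\Lambda(w(t)-w(t'))\|_{H^1}\to0\qquad(t'\to t).\tag{10}$$

**Proposition 3.** *There are constants $0<c_0\le1\le C_0$, depending only on the indices, with the following property. If a bounded solution satisfies*

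$$\theta:=(1+T)(K+\mu+\nu)\le c_0,$$

*then $K+N\le C_0N_0$ and $U\in C([0,T];Y)$.*

*Proof.* For small $c_0$, both $W$ and $U$ satisfy the hypotheses of Lemma 1, by (9). We bound the terms of (4) in turn.

*Step 1: the $L^2$ terms.* Apply (5) on $\mathbb R$ to the solutions $W$ and $W(t,x+h)$. Their difference lies in $L^\infty H^1$ because $\partial_xW\in L^\infty L^2$. Divide by $|h|$ and let $h\to0$. Apply (5) also on $\mathbb R^2$, to the solutions $U$ and $W$. Since $TK\le1$, we obtain

$$\|\Lambda\partial_xW(t)\|_2+\|\Lambda w(t)\|_2\lesssim N_0.$$

*Step 2: the supremum of $W$.* Fix $\rho\in C_c^\infty(\mathbb R)$ with integral $1$, and let $G=(G_1,G_2)=\rho*W$. By (8),

$$\partial_tG+PG=\operatorname{diag}(\mu,\nu)\,\rho''*\partial_tW-\rho*Q(W,W).$$

By (9), the right side is $O((K+\mu+\nu)K)$ uniformly. The sum and difference of the two components on the left are $(\partial_t\pm\partial_x)(G_1\pm G_2)$. Integrating along characteristics gives $\|G(t)\|_\infty\lesssim N_0+\theta K$.

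By Cauchy–Schwarz and Step 1, $\|W-G\|_\infty\lesssim\|\partial_xW\|_2\lesssim N_0$. Hence

$$\|W(t)\|_\infty\lesssim N_0+\theta N.$$

*Step 3: the differences.* Let $|h|\le2^{-j}$ and $D=\delta_h^{2k}$. Both $DW$ and $Dw$ lie in $L^\infty H^1$, and (8) gives

$$
\begin{aligned}
L_WDW&=Q(W,DW)-DQ(W,W),\\
L_UDw&=Q(U,Dw)-DQ(U,w)-DQ(w,W).
\end{aligned}
$$

Apply (7) componentwise with $(f,g)=(W,\partial_xW)$, $(W,\nabla w)$ and $(w,\nabla w)$. For the last term, apply (6) with $(f,g)=(\partial_xW,w)$. We get $\|L_WDW\|_2\lesssim K\alpha_j$ and $\|L_UDw\|_2\lesssim K\beta_j$, where

$$
\begin{aligned}
\alpha_j&=2^{-j}\omega_j(\partial_xW)+\omega_j(W),\\
\beta_j&=2^{-j}\omega_j(\nabla w)+\omega_j(w)+\omega_j(W)+\omega_j(\partial_xW).
\end{aligned}
$$

By (3), $[\alpha_j]_\sigma+[\beta_j]_s\lesssim N$ at every time. The last term of $\beta_j$ is where we use $\sigma\ge s+1$.

Now apply Lemma 1 to $DW$ and $Dw$, take the supremum over $h$ and $t$, and sum over $j$ by Minkowski's inequality:

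$$\Big[\sup_t\Omega_j(W(t))\Big]_\sigma+\Big[\sup_t\Omega_j(w(t))\Big]_s\lesssim N_0+TKN\le N_0+\theta N.\tag{11}$$

*Conclusion.* The three steps and (4) give $N\lesssim N_0+\theta N$. For small $c_0$, it follows that $K+N\lesssim N_0$.

For continuity, apply (4) to $U(t)-U(t')$. By (10), the first three terms and each individual $\Omega_j$ tend to zero as $t'\to t$. Since $r<\infty$, the two sums over $j$ tend to zero by (11) and dominated convergence. ∎

## 5. Proof of the theorem

Let $U_0=\varepsilon(\eta_0,V_0)$, $N_0=\|U_0\|_Y$ and $c=c_0/(5C_0)$. By (2), we may take $C_0$ large enough that $K\le C_0N_0$ at time zero. The hypotheses give $T\ge1$ and $N_0+\mu+\nu\le\varepsilon R$. Therefore

$$(1+T)(2C_0N_0+\mu+\nu)\le4C_0c<c_0.\tag{12}$$

We show that whenever the left side of (12) is less than $c_0$, there is a solution in $C([0,T];Y)$ with $K+N\le C_0N_0$. The estimate of the theorem then follows from (9), after division by $\varepsilon$. For existence we may assume $N_0>0$.

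**Existence when $\mu,\nu>0$.** In this case the system is an ordinary differential equation in $Y$:

$$\partial_tU=-\Lambda^{-2}\big(PU+Q(U,U)\big).$$

To see this, let $Z=B^{\sigma-1}(\mathbb R)\oplus B^{s-1}(\mathbb R^2)$. The map $P:Y\to Z$ is bounded. So is $\Lambda^{-2}:Z\to Y$, since it gains two derivatives.

The bilinear map $Q:Y\times Y\to Z$ is also bounded. Indeed, $Q(W+w,\tilde W+\tilde w)$ consists of products $fg$ with

$$(f,g)=(W,\partial_x\tilde W),\quad(W,\nabla\tilde w),\quad(w,\nabla\tilde w),\quad(\partial_x\tilde W,w).$$

For each, use $\|fg\|_2\le\|f\|_\infty\|g\|_2$ together with (6) and (3). Take $a=\sigma-1$ for the first pair and $a=s-1$ for the others.

Picard's theorem now gives a solution that continues as long as its norm stays bounded. On any subinterval $[0,t]\subset[0,T]$ where $K\le2C_0N_0$, Proposition 3 and (12) improve this bound to $K+N\le C_0N_0$. By continuity, the solution exists on all of $[0,T]$ and satisfies the improved bound.

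**Existence when $\mu,\nu\ge0$.** For $\kappa>0$, replace $(\mu,\nu)$ by $(\mu+\kappa,\nu+\kappa)$ and $U_0$ by $(1-\kappa\Delta)^{-1}U_0$. In the norm belonging to the new parameters, the new data have size at most $N_0$. This follows from fact (a), the inequality

$$1+(\mu+\kappa)|\xi|^2\le(1+\mu|\xi|^2)(1+\kappa|\xi|^2),$$

and its analogue for $\nu$.

The strict inequality in (12) persists for small $\kappa$. We therefore obtain solutions $U^\kappa=W^\kappa+w^\kappa$ on $[0,T]$. They satisfy $\|U^\kappa(t)\|_Y\le C_0N_0$, because the new norm dominates the old one.

By (2) and (9), $W^\kappa$ and $w^\kappa$ are uniformly bounded and uniformly Lipschitz in time and space. By Arzelà–Ascoli, along a sequence $\kappa\to0$ they converge locally uniformly to some $W$ and $w$, and their first derivatives converge weak-$*$ in $L^\infty$. This suffices to pass to the limit in $Q(U^\kappa,U^\kappa)$, and the linear terms converge in distributions.

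Thus $U=W+w$ solves $L_UU=0$ with data $U_0$. Fatou's lemma, applied to the dyadic blocks, gives $\|U(t)\|_Y\le C_0N_0$ for every $t$. The bound $K\le C_0N_0$ also passes to the limit. So $U$ is a bounded solution, and Proposition 3 gives $U\in C([0,T];Y)$ and $K+N\le C_0N_0$.

**Uniqueness.** Let $U$ be the solution just constructed, and let $\tilde U=\tilde W+\tilde w$ be any bounded solution with the same data. Note that (5) requires no smallness of $\tilde U$.

By (8), $W$ and $\tilde W$ both solve the one-dimensional system. Their difference vanishes at $t=0$, so it lies in $L^\infty H^1(\mathbb R)$ by (9) and (2). Hence $W=\tilde W$ by (5). Then $U-\tilde U=w-\tilde w\in L^\infty H^1(\mathbb R^2)$, and (5) gives $U=\tilde U$. ∎

**Remark (the lifespan depends only on the lowest norm).** Let $Y^0\supset Y$ be the space with indices $(\sigma,r)=(3/2,1)$ if $n=1$, and $(\sigma,s,r)=(3,2,1)$ if $n=2$. The hypothesis of Proposition 3 involves the solution only through $K$. In the continuity argument we may therefore apply the proposition in $Y^0$ to bound $K$, and then in $Y$ to bound $N$. So the theorem remains true with $R$ computed in $Y^0$.
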